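\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{The sup-norm problem in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an $L^2$-normalized holomorphic Hecke eigenform of half-integral weight $k$ in Kohnen's plus space for $\Gamma_0(4)$. It is shown that
\[ y^{k/2}f(z)\ll k^{5/12+\eps}. \]
This improves Steiner's exponent $3/7$, and any smaller exponent would imply a sub-Weyl bound for central values of the Shimura lift. In the eigenvalue aspect, the local bound $t^{1/2}$ is improved to $t^{9/20+\eps}$ for Hecke--Maa{\ss} cusp forms of weight $1/2$, and to $t^{5/12+\eps}$ for the Eisenstein series.
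\end{abstract}

\maketitle

\section{Introduction}

How large can an automorphic form be? Iwaniec and Sarnak \cite{IS} proved that an $L^2$-normalized Hecke--Maa{\ss} cusp form for $SL_2(\mathbb Z)$ with spectral parameter $t$ is $O(t^{5/12+\eps})$, whereas local arguments give only $t^{1/2}$. Their amplification method has since been carried over to many groups and many aspects. Less is known on the metaplectic group. There the Fourier coefficients are not multiplicative, their squares being central values of quadratic twists, and Hecke operators exist only for square determinants, which makes an amplifier much more expensive. K{\i}ral \cite{Ki} obtained a power saving in the level aspect. In the weight aspect Steiner \cite{St} proved the bound $k^{3/7+\eps}$, and showed that the Lindel\"of hypothesis implies $k^{1/4+\eps}$.

Our main result is the following. All forms in this paper belong to Kohnen's plus space for $\Gamma_0(4)$, and $z=x+iy$.

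\begin{theorem}
Let $f$ be an $L^2$-normalized holomorphic Hecke cusp form of weight $k\in\frac12+\mathbb Z$, $k\geq 5/2$. Then
\[ y^{k/2}f(z)\ll k^{5/12+\eps}\]
uniformly in $z\in\mathbb H$.
\end{theorem}

The exponent $5/12$ is the Weyl barrier of this problem. Let $g$ be the Shimura lift of $f$, and fix a fundamental discriminant $D$ of sign $(-1)^{k-1/2}$. By \cite[Theorem 3]{St},
\[ \sup_z y^{k/2}|f(z)|\gg_D k^{1/4-\eps}L(1/2,g\times\chi_D)^{1/2}. \]
So Theorem 1 contains the Weyl bound $L(1/2,g\times\chi_D)\ll_D k^{1/3+\eps}$, which is also one of its ingredients, and a smaller exponent in Theorem 1 would improve on that bound.

In the eigenvalue aspect no power saving over $t^{1/2}$ seems to be on record. We prove

\begin{theorem}
Let $F$ be an $L^2$-normalized Hecke--Maa{\ss} cusp form of weight $1/2$ with eigenvalue $1/4+t^2$, $t\geq2$. Then $F(z)\ll t^{9/20+\eps}$ uniformly in $z\in\mathbb H$.
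\end{theorem}

Let $E_t$ be the Eisenstein series of weight $1/2$ with constant term $y^{1/2+it}+c(t)y^{1/2-it}$, where $|c(t)|=1$. Write $\hgt(z)=\max_{\gamma\in SL_2(\mathbb Z)}\Im\gamma z$.

\begin{theorem}
For $t\geq 2$ and $z\in\mathbb H$ one has $E_t(z)\ll \hgt(z)^{1/2}+t^{5/12+\eps}$.
\end{theorem}

The exponent $9/20$ also appears, for the same reason, in the subconvexity theorem of Creech, Twiss, Wei and Zenz \cite{CTWZ} for $L$-series of half-integral weight. The gain in Theorem 3 comes from an efficient amplifier, as in Young's work \cite{Y2} in weight zero. None of the three exponents is expected to be the truth.

The proof of Theorem 1 begins, as in \cite{St}, with an amplifier supported on primes $p\sim L$. One must then count integer matrices of determinant $(pq)^4$ that move $z$ by at most $k^{-1/2}$. The geometry of numbers treats all square determinants alike and permits $L=k^{1/7}$. We read the count instead as a trace over the Maa{\ss} forms $\phi_j$ of weight \emph{zero}, roughly
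\[ \sum_{t_j\leq\sqrt k}\Bigl|\sum_{p\sim L}\lambda_j(p^4)\Bigr|^2|\phi_j(z)|^2 .\]
Cauchy's inequality now separates the primes from the point $z$. The fourth moment of the sum over primes is handled by Kuznetsov's formula, which profits from the sparseness of the determinants. The fourth moment of $\phi_j(z)$ is bounded by the norm of a theta series. This allows $L=k^{1/6}$, exactly what is needed to match the Fourier expansion near the cusp.

For Theorems 2 and 3 we use the classical amplification argument at small heights. At large heights we need mean square bounds for the Fourier coefficients. They come from the Hecke relations and from Heath-Brown's quadratic large sieve.

\medskip
\textbf{Notation.} The value of $\eps>0$ may change from line to line, $A>0$ is arbitrarily large, and implied constants may depend on both. We write $n\sim N$ for $N\leq n\leq 2N$, and $p,q$ denote odd primes. We put $u(z,w)=|z-w|^2/(4\Im z\,\Im w)$, and $d\mu$ is the hyperbolic measure. The theorems are trivial for bounded $k$ and $t$, so both are assumed large.

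\section{Preparatory material}

\subsection{Forms of half-integral weight}

Let $\Gamma=\Gamma_0(4)$ and $\theta(z)=y^{1/4}\sum_n e(n^2z)$. A function of weight $k$ satisfies $F(\gamma z)=(\theta(\gamma z)/\theta(z))^{2k}F(z)$ for $\gamma\in\Gamma$; the multiplier has modulus one. The letter $F$ stands for the form in any of the three theorems, with $F=y^{k/2}f$ in Theorem 1.

In the plus space, the parts of $F(z/4)$ with even and with odd Fourier index transform together under $SL_2(\mathbb Z)$ by unitary matrices \cite[\S5]{EZ}. The argument there does not use holomorphy. Hence
\begin{equation}\label{inv}
 |F(z/4)|^2+|F(z/4+1/2)|^2 \quad\text{is invariant under } SL_2(\mathbb Z).
\end{equation}
As $\sqrt3/8>1/5$, we may and do assume that
\[ y\geq 1/5,\qquad |x|\leq 1/2 .\]

In weight $1/2$ we write the Fourier expansion as
\[ F(z)=F_0(y)+\sum_{n\neq0}\frac{\rho(n)}{|n|^{1/2}}W_{\sgn n}(4\pi|n|y)e(nx),\qquad W_\pm(\xi)=\frac{W_{\pm1/4,it}(\xi)}{|\Gamma(\frac12\pm\frac14+it)|}. \]
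The coefficients are supported on $n=Dm^2$ with $D$ a fundamental discriminant, $D=1$ included. The following facts can be found in \cite{DIT}, and go back to \cite{KS} and \cite{BM}. One has
\begin{equation}\label{shim}
 \rho(Dm^2)=\rho(D)\sum_{e\mid m}\mu(e)\chi_D(e)e^{-1/2}\lambda(m/e).
\end{equation}
If $F$ is cuspidal, the $\lambda(m)$ are the Hecke eigenvalues of a Maa{\ss} cusp form $\phi$ for $SL_2(\mathbb Z)$ with spectral parameter $2t$. If $F=E_t$, then $\lambda(m)=\sum_{ab=m}(a/b)^{2it}$. In the two cases, respectively,
\begin{equation}\label{wald}
 |\rho(D)|^2\asymp\frac{L(1/2,\phi\times\chi_D)}{L(1,\sym^2\phi)},\qquad |\rho(D)|^2\asymp\frac{|L(1/2+2it,\chi_D)|^2}{|\zeta(1+4it)|^2}.
\end{equation}
Both denominators are $t^{o(1)}$; for the first see \cite{HL} and \cite[Theorem 8.3]{Iw}.

\subsection{Hecke operators}

Let
\[ \mathcal T_pF=p^{-1}\sum_\alpha F|\alpha, \]
where $\alpha$ runs over the $p^2+p$ cosets in $\Gamma\,\mathrm{diag}(1,p^2)\Gamma$, and $(F|\alpha)(z)$ is $F(\alpha z)$ times the usual factor of modulus one \cite{Sh}. These operators are self-adjoint and commute. We denote the eigenvalue on $F$ by $\lambda(p)$. In weight $1/2$,
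\begin{equation}\label{hecke}
 \lambda(p)\rho(n)=\rho(p^2n)+\Bigl(\frac np\Bigr)p^{-1/2}\rho(n)+\rho(n/p^2).
\end{equation}

Let $\mathsf H(n)$ be the Hecke operator of weight zero and level one, normalized by the factor $n^{-1/2}$. We call an operator \emph{dominated} by $\sum_{\ell\text{ odd}}\nu_\ell\mathsf H(\ell^2)$ if it has the form
\[ F\mapsto\sum_\ell \ell^{-1}\sum_\alpha\epsilon_\alpha F|\alpha,\qquad |\epsilon_\alpha|\leq\nu_\ell, \]
where $\alpha$ runs modulo $\Gamma$ over the integer matrices of determinant $\ell^2$ whose lower left entry is divisible by $4$. Domination is preserved by sums and products.

Clearly $\mathcal T_p$ is dominated by $\mathsf H(p^2)$. Among the products $\alpha\alpha'$ that make up $\mathcal T_p^2$, each primitive coset of determinant $p^4$ occurs once, and $p$ times each primitive coset of determinant $p^2$ occurs $p-1$ times. The scalar coset occurs $p^2+p$ times, with trivial phase by self-adjointness. Hence $\mathcal T_p^2-1-1/p$ is dominated by $\mathsf H(p^4)+\mathsf H(p^2)$. Put
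\[ \mathsf B=\sum_{p\sim L}\mathsf H(p^2),\qquad \mathsf A=\mathsf B+\sum_{p\sim L}\mathsf H(p^4). \]
Since $|\lambda(p)|+|\lambda(p)^2-1-1/p|\gg1$, a suitable choice of signs gives a self-adjoint operator
\begin{equation}\label{amp}
 \mathcal A=\sum_{p\sim L}\bigl(\pm\mathcal T_p\pm(\mathcal T_p^2-1-1/p)\bigr)
\end{equation}
that is dominated by $2\mathsf A$ and has eigenvalue $\gg L/\log L$ on $F$.

The Vinogradov--Korobov zero-free region implies
\begin{equation}\label{VK}
 \sum_{p\sim L}p^{iv}=o(L/\log L),\qquad \log L\leq |v|\leq L^{100}.
\end{equation}
For $F=E_t$ and $L=t^{1/6}$ this shows $\sum_{p\sim L}|\lambda(p)|\geq\frac12\sum_{p\sim L}\lambda(p)^2\gg L/\log L$. In that case we take instead $\mathcal A=\sum_{p\sim L}\sgn(\lambda(p))\mathcal T_p$, which is dominated by $\mathsf B$.

Write $\mathsf A^2=\sum\nu_\ell\mathsf H(\ell^2)$. Then $\nu_1\ll L$, and the other $\nu_\ell$ are bounded and supported on $O(L^2)$ integers $\ell\ll L^4$. The same holds for $\mathsf B^2$, with $\ell\ll L^2$. For a function $\kappa\geq0$ we define
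\[ \mathcal G(\mathsf A,\kappa)=\sum_\ell\frac{\nu_\ell}{\ell}\sum_{\substack{\gamma\in M_2(\mathbb Z)\\ \det\gamma=\ell^2}}\kappa(u(\gamma z,z)), \]
and $\mathcal G(\mathsf B,\kappa)$ likewise. We shall need
\[ \kappa_1(u)=k(1+u)^{-k/2},\qquad \kappa_2(u)=\min(t,t^{1/2}u^{-1/4})\mathbf 1_{u\leq1}. \]

\subsection{Special functions}

\begin{lemma}\label{whit}
For $\xi\geq4t$ one has $W_\pm(\xi)\ll\xi^{-A}$, and for $0<\xi\leq4t$ one has
\[ W_\pm(\xi)^2\ll\frac{\xi\log^2(2+t/\xi)}{t^{1/2}(t^{1/3}+|\xi-2t|)^{1/2}}. \]
Moreover $\int_{t^{1-\eps}}^{4t}W_\pm(\xi)^2\,d\xi/\xi\gg1$.
\end{lemma}

\textbf{Proof.} We use the classical representation
\[ |W_\pm(\xi)|=\frac{\xi^{1/2}}{2\pi}\Bigl|\int_{\mathbb R}\frac{e^{-i\psi(v)}\,dv}{(v+i)^{3/4}(v-i)^{1/4}}\Bigr|,\qquad \psi(v)=t\log(1+v^2)\pm\frac{\xi v}2. \]
Here
\[ \pm\psi'(v)=\frac\xi2-t+t\,\frac{(v\pm1)^2}{1+v^2},\qquad \psi''(v)=\frac{2t(1-v^2)}{(1+v^2)^2}. \]
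If $\xi\geq4t$, then $|\psi'|\geq\xi/4$ and we integrate by parts repeatedly.

Let $\xi\leq4t$. By the second derivative test, the range $|v|\leq1/2$ and each dyadic range in $|v|\geq2$ contribute $O(t^{-1/2})$ to the integral. By the first derivative test, the range $|v|\geq 2+8t/\xi$ contributes $O(1/t)$ altogether. For $1/2\leq \pm v\leq2$ we have $|\psi'|\gg t$.

It remains to treat $1/2\leq\mp v\leq2$. Put $X=t^{1/3}+|\xi-2t|$. On $|v\pm1|\geq\frac1{10}(X/t)^{1/2}$ the second derivative test gives $O((tX)^{-1/4})$. The rest contributes $O(t^{-1/3})$ trivially if $X\leq2t^{1/3}$, and $O(1/X)$ by the first derivative test otherwise. This proves the upper bound.

By \cite[7.611.4]{GR} and Stirling's formula, $\int_0^\infty W_\pm(\xi)^2d\xi/\xi\to1/2$ as $t\to\infty$. The upper bounds show that $\xi\notin[t^{1-\eps},4t]$ contributes $o(1)$. \qed

\begin{lemma}\label{kernel}
There is a self-adjoint invariant integral operator $K$ of weight $1/2$, with kernel supported at hyperbolic distance at most $1/2$, such that $K$ acts on eigenfunctions with eigenvalue $1/4+t^2$ by a scalar $\gg1$, and the kernel of $K^2$ is $O(\kappa_2(u))$.
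\end{lemma}

\textbf{Proof.} We use the Selberg transform of weight $1/2$ \cite[Ch.\ 4]{He}. To an even function $g\in C_c^\infty(\mathbb R)$ it attaches an invariant operator with eigenvalue $\int g(v)e^{itv}dv$. At distance $R$ the kernel of this operator is a factor of modulus one times
\begin{equation}\label{abel}
 -\frac1\pi\int_R^\infty\frac{g'(v)\,\omega(v,R)\,dv}{(2\cosh v-2\cosh R)^{1/2}},\qquad
 \omega=\frac12\sum_\pm\Bigl(\frac{1+\sigma}{1-\sigma}\Bigr)^{\pm1/4},\quad \sigma^2=1-\frac{\cosh^2(R/2)}{\cosh^2(v/2)}.
\end{equation}
Fix a non-zero, even, smooth $\eta\geq0$ supported in $[-1/2,1/2]$, and let $K$ correspond to $g_0(v)=\eta(v)\cos tv$. Its eigenvalue is $\int\eta(v)\cos^2(tv)\,dv\gg1$.

The operator $K^2$ corresponds to $g=g_0*g_0$, which is supported in $[-1,1]$ and satisfies $g\ll1$ and $g'(v)\ll t\min(1,t|v|)$. The function $\omega$ is bounded and monotone in $v\leq 1$. We estimate \eqref{abel} trivially for $v\leq R+1/t$ and by the second mean value theorem for $v>R+1/t$. Both parts are $O(t(1+tR)^{-1/2})$. \qed

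\subsection{Integer matrices}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
\[ \tau=a+d,\qquad r=\frac{c|z|^2+(d-a)x-b}{y},\qquad \beta=\frac{cz^2+(d-a)z-b}{y}. \]
The numbers $r$, $\beta$ and $\Delta=(d-a)^2+4bc$ depend only on the \emph{triple} $(b,c,d-a)$. One checks that
\begin{equation}\label{coord}
 \beta=(r-2cy)+i(2cx+d-a),\qquad \Delta=|\beta|^2-r^2=\tau^2-4\det\gamma,
\end{equation}
and that $u(\gamma z,z)=|\beta|^2/(4\det\gamma)$ if $\det\gamma>0$.

Let $M_0(n,\delta)$ and $M_1(n,\delta)$ count the integer matrices with $\det\gamma=n$ and $u(\gamma z,z)\leq\delta$ for which $c=0$ and $c\neq0$, respectively. The next lemma is a variant of counting results in \cite{IS} and \cite{HT}.

\begin{lemma}\label{count}
For $0<\delta\leq1$ one has
\[ M_0(n,\delta)\ll n^\eps(1+y\sqrt{n\delta}),\qquad M_1(n,\delta)\ll n^\eps(\sqrt n+n\sqrt\delta). \]
If $\Lambda\geq 1$ and $\delta\leq(100\Lambda)^{-2}$, then $\sum_{\ell\sim\Lambda}M_1(\ell^2,\delta)\ll\Lambda^{1+\eps}$.
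\end{lemma}

\textbf{Proof.} If $c=0$, then $ad=n$ and $b$ lies in an interval of length $O(y\sqrt{n\delta})$.

Let $c\neq0$, and put $e=(c,d)$, a divisor of $n$. Since $\Im\gamma z=ny/|cz+d|^2$, the point $(cz+d)/e$ of the lattice $\mathbb Zz+\mathbb Z$ lies in an annulus of radius $\asymp R=\sqrt n/e$ and width $O(R\sqrt\delta)$. In particular $y\ll R$, and there are $O(R^2\sqrt\delta/y+R)$ such points. Given $(c,d)$, the possible values of $\Re\gamma z$ are spaced by $1/e$ and lie in an interval of length $O(y\sqrt\delta)$. This leaves $O(1+ey\sqrt\delta)$ choices of $(a,b)$, and the second bound follows.

In the last statement $|\beta|\leq1/25$. There are $O(\Lambda/y)$ choices of $c\neq0$, then $O(1)$ choices of $d-a$, and then $O(y)$ choices of $b$. If $\Delta=0$, then \eqref{coord} gives $|r|=|\beta|$ and $|c|y\leq1/25$, which is impossible. So $(\tau-2\ell)(\tau+2\ell)=\Delta\neq0$, and each triple determines $(\tau,\ell)$ in $O(\Lambda^\eps)$ ways. \qed

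\section{A fourth moment in weight zero}

Let $(\phi_j)_{j\geq 1}$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms for $SL_2(\mathbb Z)$, with spectral parameters $t_j>0$ and Hecke eigenvalues $\lambda_j(n)$. Let $\rho_j$ be the coefficient of $\sqrt yK_{it_j}(2\pi y)e(x)$ in $\phi_j$, so that $|\rho_j|^2\ll t_j^\eps e^{\pi t_j}$ by \cite{HL}.

The idea of bounding fourth moments by the norm of a theta series is due to Khayutin and Steiner \cite{KhS}; see also \cite{KNS}. Those papers concern the weight and level aspects. To obtain the dependence on the eigenvalue we combine their idea with the analytic continuation of automorphic forms, as in \cite{Sa} and \cite{BR}.

\begin{lemma}\label{fourth}
For $T\geq2$ and $1/5\leq y\leq T$ one has
\[ \sum_{t_j\leq T}|\phi_j(z)|^4\ll T^{1+\eps}(T+y^2). \]
\end{lemma}

\textbf{Proof.} Put $P(\gamma)=(\tau^2+r^2)/4$ and $Q(\gamma)=|\beta|^2/4$, so that $\det\gamma=P-Q$. For $w_1,w_2\in\mathbb H$ let
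\[ \vartheta(w_1,w_2)=\frac{w_1-\bar w_2}{2i}\sum_{\gamma\in M_2(\mathbb Z)}e\bigl(w_1P(\gamma)-\bar w_2Q(\gamma)\bigr). \]
On the diagonal this is the Siegel theta series of the unimodular lattice $(M_2(\mathbb Z),\det)$. It is invariant under $SL_2(\mathbb Z)$, and Shimizu's correspondence in the explicit form \cite[Theorem 1]{Wa} gives
\begin{equation}\label{shimizu}
 \int_{SL_2(\mathbb Z)\backslash\mathbb H}\vartheta(w,w)\overline{\phi_j(w)}\,d\mu(w)=c_0\frac{|\phi_j(z)|^2}{\rho_j}
\end{equation}
with an absolute constant $c_0\neq0$. Since $\vartheta$ is holomorphic in $(w_1,\bar w_2)$, it is invariant under the diagonal action of $SL_2(\mathbb Z)$ on all of $\mathbb H^2$.

For $\Re\zeta>0$ consider the function
\[ \Theta_\zeta(g)=\vartheta(g\cdot i\zeta,\ g\cdot i\bar\zeta) \]
on $SL_2(\mathbb Z)\backslash SL_2(\mathbb R)$. It has moderate growth and is holomorphic in $\zeta$. For $\zeta>0$ it is the right translate of $\Theta_1$ by $\mathrm{diag}(\zeta^{1/2},\zeta^{-1/2})$. Its component in the representation generated by $\phi_j$ is then \eqref{shimizu} times the vector
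\[ v_\zeta(\alpha)=(\zeta\cos^2\alpha+\zeta^{-1}\sin^2\alpha)^{-1/2+it_j} \]
in the circle model. Pairing with $SO(2)$-finite vectors, which decay rapidly, we see that this description persists for $\Re\zeta>0$.

From now on let $|\zeta|=1$, $\Re\zeta=1/T$, $\Im\zeta>0$, and write $\Theta=\Theta_\zeta$. For $\cos2\alpha\leq-1/2$ the number $\zeta\cos^2\alpha+\zeta^{-1}\sin^2\alpha$ has modulus at most $1$ and argument $-\pi/2+O(1/T)$. Hence $\|v_\zeta\|^2\gg e^{\pi t_j}$ for $t_j\leq T$. For these $j$ the component of $\Theta$ therefore has squared norm $\gg T^{-\eps}|\phi_j(z)|^4$.

The points $w_1=g\cdot i\zeta$ and $w_2=g\cdot i\bar\zeta$ have midpoint $g\cdot i$ and distance $R$, where $\cosh(R/2)=T$. With $v_1=\Im w_1$ and $v_2=\Im w_2$ this gives
\begin{equation}\label{mid}
 |w_1-\bar w_2|^2=4T^2v_1v_2,\qquad \Im(g\cdot i)=\frac{2Tv_1v_2}{v_1+v_2}\asymp T\min(v_1,v_2).
\end{equation}
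We truncate $\Theta$ by subtracting its constant term, which consists of the terms $\det\gamma=0$, above height $T^{1+\eps}$. This does not change the cuspidal components. If $\det\gamma\neq0$, then $P+Q\geq1$, so by \eqref{mid} the truncated function is negligible above that height. Bessel's inequality now yields
\[ \sum_{t_j\leq T}|\phi_j(z)|^4\ll T^\eps\Bigl(1+\int_{\hgt(g\cdot i)\leq T^{1+\eps}}|\Theta(g)|^2dg\Bigr). \]

We parametrize $g$ by the point $w_2$ and the direction of $w_1$ as seen from $w_2$, and take $w_2$ in the Siegel set $|\Re w_2|\leq1/2$, $v_2\geq1/2$. In terms of the angle $\alpha$ we have $v_1=v_2/(e^R\cos^2\alpha+e^{-R}\sin^2\alpha)$. We split into $O(\log^2T)$ dyadic ranges $v_1\sim V_1$, $v_2\sim V_2$, where
\begin{equation}\label{ranges}
 V_2\gg1,\qquad T^{-2}\ll V_1/V_2\ll T^2,\qquad \min(V_1,V_2)\ll T^\eps .
\end{equation}
Such a range has measure $\ll V_2^{-1}\cdot T^{-1}(V_2/V_1)^{1/2}$. Up to a negligible error, only matrices with
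\[ \tau^2+r^2\leq X_1:=T^\eps/V_1,\qquad |\beta|^2\leq X_2:=T^\eps/V_2 \]
contribute. A common real translation of $w_1$ and $w_2$ by $\xi$ multiplies the term $\gamma$ by $e(\xi\det\gamma)$. By Parseval's identity and \eqref{mid}, the range contributes
\begin{equation}\label{contr}
 \ll T(V_1V_2)^{1/2}\mathcal P,
\end{equation}
where $\mathcal P$ is the number of pairs of such matrices with equal determinant.

To estimate $\mathcal P$, put $X=\min(X_1,X_2)$ and note that $X_2\ll T^\eps$. Let $N_0$ and $N_1$ count the admissible triples with $c=0$ and $c\neq0$. By \eqref{coord} we have $2|c|y\leq\sqrt{X_1}+\sqrt{X_2}$. Given $c$, there are $O(T^\eps)$ choices of $d-a$, and then $O(1+y\sqrt X)$ choices of $b$. Thus
\[ N_0\ll T^\eps(1+y\sqrt X),\qquad N_1\ll T^\eps(\sqrt{X_1}+\sqrt{X_2}). \]
Equality of determinants means $\tau^2-\tau'^2=\Delta-\Delta'$. If $\Delta\neq\Delta'$, the two triples determine $(\tau,\tau')$ in $O(T^\eps)$ ways. If $\Delta=\Delta'$, there are $O(1+\sqrt{X_1})$ ways.

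Moreover, only $O(T^\eps)$ triples with $c\neq0$ have a given $\Delta$. Indeed, $\Delta$ determines $|r|$ up to $O(\sqrt{X_2})$, hence $c$ and then $d-a$ in $O(T^\eps)$ ways, and finally $b$. Altogether
\begin{align*}
 \mathcal P&\ll T^\eps\bigl((N_0+N_1)^2+(1+\sqrt{X_1})(N_0^2+N_0+N_1)\bigr)\\
 &\ll T^\eps\bigl(1+X_1+X_2+(1+\sqrt{X_1})y^2X\bigr).
\end{align*}
By \eqref{ranges}, both $(V_1V_2)^{1/2}$ and $(V_1V_2)^{1/2}(X_1+X_2)$ are $O(T^{1+\eps})$, while $(V_1V_2)^{1/2}(1+\sqrt{X_1})X\ll T^\eps$. So \eqref{contr} is $O(T^{1+\eps}(T+y^2))$. \qed

\section{Counting Hecke returns}

The following lemma is the heart of the proof of Theorem 1.

\begin{lemma}\label{returns1}
Let $L=k^{1/6}$ and $1/5\leq y\leq k^{1/4}$. Then $\mathcal G(\mathsf A,\kappa_1)\ll k^{1+\eps}L$.
\end{lemma}

\textbf{Proof.} Put $T=k^{1/2}=L^3$. The Selberg transform of $\kappa_1$ in weight zero is
\[ h(s)=4\pi k\,\frac{\Gamma(\frac{k-1}2+is)\Gamma(\frac{k-1}2-is)}{\Gamma(k/2)^2}. \]
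We have $0<h(i/2)\ll1$, and the product formula for $\Gamma$ shows $0<h(s)\ll e^{-|s|/T}$ for real $s$. Let $\mathsf A_0$, $\mathsf A_j$ and $\mathsf A(s)$ be the eigenvalues of $\mathsf A$ on the constant function, on $\phi_j$ and on the Eisenstein series $E(z,1/2+is)$ of weight zero. They are real. The pre-trace formula gives
\begin{equation}\label{pretrace}
 \mathcal G(\mathsf A,\kappa_1)\asymp h(i/2)\mathsf A_0^2+\sum_jh(t_j)\mathsf A_j^2|\phi_j(z)|^2+\int_{\mathbb R}h(s)\mathsf A(s)^2|E(z,\tfrac12+is)|^2ds,
\end{equation}
and the same holds for $\mathsf B$. The first term is $O(L^6)=O(k)$.

\emph{The cuspidal term.} Kuznetsov's formula and Weil's bound imply, for $T\geq 1$,
\[ \sum_j\frac{\lambda_j(n)e^{-t_j/T}}{L(1,\sym^2\phi_j)}\ll\delta_{n=1}T^2+(T+n^{1/4})(nT)^\eps; \]
see \cite{BBR}. By the Hecke relations $\mathsf A_j^4=\sum_n\omega_n\lambda_j(n)$, where $\omega_n\geq0$ is supported on $n\ll L^{16}$ and $\sum_n\omega_n\ll L^4$. The term $n=1$ arises only when each of the four primes occurs at least twice, so $\omega_1\ll L^2$. We remove the weights by positivity and obtain
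\[ \sum_je^{-t_j/T}\mathsf A_j^4\ll T^\eps\bigl(T^2L^2+L^4(T+L^4)\bigr)\ll T^{2+\eps}L^2. \]
Since $y^2\leq T$, Lemma \ref{fourth} gives $\sum_je^{-t_j/T}|\phi_j(z)|^4\ll T^{2+\eps}$. By Cauchy's inequality the cuspidal term is $O(T^{2+\eps}L)$, as required.

\emph{The continuous term.} As $\mathsf A(s)\ll L$, it suffices to show
\begin{equation}\label{eis}
 \int_{\mathbb R}h(s)|E(z,\tfrac12+is)|^2ds\ll k^{1+\eps}/L .
\end{equation}
The standard bound $\int_{-S}^S|E(z,\frac12+is)|^2ds\ll S^2+Sy$ for $S\geq 1$ \cite[Proposition 7.2]{Iw} takes care of $|s|\leq T^{1/2}$ and of $|s|\geq T^2$. In the remaining range \eqref{VK} shows
\[ \mathsf B(s)=\sum_{p\sim L}\bigl(1+2\cos(2s\log p)\bigr)\gg L/\log L. \]
All terms in \eqref{pretrace} are non-negative, so this range contributes $O(L^{-2+\eps}\mathcal G(\mathsf B,\kappa_1))$.

In $\mathcal G(\mathsf B,\kappa_1)$ the terms with $u>k^{-1+\eps}$ are negligible, and $\ell\ll k^{1/3}$. Hence the first and last bounds of Lemma \ref{count} apply and give
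\[ \mathcal G(\mathsf B,\kappa_1)\ll k^{1+\eps}(L+L^2yk^{-1/2})\ll k^{1+\eps}L. \]
This proves \eqref{eis}. \qed

\medskip
In the eigenvalue aspect the kernel decays slowly, and a direct count is enough.

\begin{lemma}\label{returns2}
For $2\leq L\leq t$ one has
\[ \mathcal G(\mathsf A,\kappa_2)\ll t^\eps\bigl(tL+t^{1/2}L^6+t^{1/2}L^2y\bigr), \]
and the same bound with $L^4$ in place of $L^6$ holds for $\mathcal G(\mathsf B,\kappa_2)$.
\end{lemma}

\textbf{Proof.} Let $\mathcal L$ be a set of integers $\ell\sim\Lambda$, where $\Lambda\ll t^4$. We claim that
\[ \sum_{\ell\in\mathcal L}\frac1\ell\sum_{\det\gamma=\ell^2}\kappa_2(u(\gamma z,z))\ll t^\eps\bigl(t+\#\mathcal L\,t^{1/2}(\Lambda+y)\bigr). \]
We decompose dyadically in $u$ and apply Lemma \ref{count}. Matrices with $c=0$ contribute $O(t^\eps(t/\Lambda+t^{1/2}y))$ for each $\ell$. Those with $c\neq0$ and $u\leq(100\Lambda)^{-2}$ contribute $O(t^{1+\eps})$ in total. The others contribute $O(t^{1/2+\eps}\Lambda)$ for each $\ell$. This proves the claim, and the lemma follows from the properties of $\nu_\ell$. \qed

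\section{Fourier coefficients}

In this section $F$ has weight $1/2$, and $S(N)=\sum_{0<|n|\leq N}|\rho(n)|^2$. We use Heath-Brown's large sieve \cite[Corollary 2]{HB} in the form
\begin{equation}\label{HB}
 \sum_{|D|\leq N}\Bigl|\sum_{m\leq M}a_m\chi_D(m)\Bigr|^2\ll(MN)^\eps(M+N)\sum_{m_1m_2=\square}|a_{m_1}a_{m_2}|,
\end{equation}
where $D$ runs over fundamental discriminants.

\begin{lemma}\label{coeff}
Let $N\geq1$. If $F=E_t$, then $S(N)\ll(Nt)^\eps(N+\sqrt{Nt})$. If $F$ is cuspidal, then
\[ S(N)\ll(Nt)^\eps\min\bigl(Nt^{1/2},\ N+t^{3/4}N^{1/4}\bigr). \]
\end{lemma}

\textbf{Proof.} Let $|D|\leq N$. The approximate functional equation, followed by Mellin inversion, expresses $L(1/2+2it,\chi_D)$ through Dirichlet polynomials of length $(Nt)^{1/2+\eps}$ whose coefficients do not depend on $D$. By \eqref{wald} and \eqref{HB}, the fundamental discriminants contribute $O((Nt)^\eps(N+\sqrt{Nt}))$ to $S(N)$ when $F=E_t$. We apply this with $N/m^2$ in place of $N$ and sum over $m$ using \eqref{shim}. This proves the first bound.

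For $L(1/2,\phi\times\chi_D)$ the length is $(Nt)^{1+\eps}$. We have $|\lambda(p^i)|\leq(i+1)p^{7i/64}$ by \cite{KiS}, and $|\lambda(p^2)|\leq1+\lambda(p)^2$. A comparison of Euler products and \cite[Theorem 8.3]{Iw} give
\[ \sum_{m_1m_2=\square}\frac{|\lambda(m_1)\lambda(m_2)|}{(m_1m_2)^{1/2+\eps}}\ll\Bigl(\sum_m\frac{\lambda(m)^2}{m^{1+2\eps}}\Bigr)^3\ll t^\eps. \]
Hence $\sum_{|D|\leq N}L(1/2,\phi\times\chi_D)^2\ll(Nt)^{1+\eps}$ by \eqref{HB}. Cauchy's inequality, \eqref{wald} and \eqref{shim} yield $S(N)\ll(Nt)^\eps Nt^{1/2}$.

For the last bound we start from
\[ 4\pi\sum_{n\neq0}|\rho(n)|^2\int_{4\pi|n|Y}^\infty W_{\sgn n}(\xi)^2\frac{d\xi}{\xi^2}=\int_Y^\infty\!\!\int_0^1|F|^2d\mu\ll1+\frac1Y. \]
The inequality holds because the strip meets each $\Gamma$-orbit $O(1+1/Y)$ times, up to a set of measure zero \cite[Lemma 2.10]{Iw}. With $Y=t^{1-\eps}/(4\pi N)$ and Lemma \ref{whit} we get
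\begin{equation}\label{triv}
 S(N)\ll t^\eps(N+t).
\end{equation}
This is enough if $N\geq t^{1-\eps}$, so let $N<t^{1-\eps}$ and $L=(t/N)^{1/4}$. For $p\nmid n$, \eqref{hecke} gives
\[ \rho(p^2n)=\Bigl(\lambda(p)-\Bigl(\frac np\Bigr)p^{-1/2}\Bigr)\rho(n),\qquad \rho(n)=\lambda(p)\rho(p^2n)-\rho(p^4n). \]
Using the first identity if $|\lambda(p)|\geq1$ and the second otherwise, we find
\[ |\rho(n)|\leq3\bigl(|\rho(p^2n)|+|\rho(p^4n)|\bigr). \]
We square and sum over $|n|\leq N$ and $p\sim L$ with $p\nmid n$. Each index on the right occurs $O(\log t)$ times. By \eqref{triv},
\[ S(N)\ll t^\eps L^{-1}S(16L^4N)\ll t^{1+\eps}/L=t^{3/4+\eps}N^{1/4}. \qed \]

\section{Proof of Theorems 1, 2 and 3}

We begin with Theorem 1. For $y\geq k^{1/4}$ the bound $F(z)\ll k^{5/12+\eps}$ is proved in \cite[\S3.1]{St}. It follows from the Fourier expansion and the hybrid Weyl bound $L(1/2,g\times\chi_D)\ll(k|D|)^{1/3+\eps}$ of \cite{Y1}; see \cite[Appendix]{AD} for even $D$.

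Let $y\leq k^{1/4}$, $L=k^{1/6}$, and let $\mathcal A$ be the operator \eqref{amp}. Extend $F$ to an orthonormal basis $(F_i)$ of $y^{k/2}S_k(\Gamma)$. The Bergman kernel $\sum_iF_i(z)\overline{F_i(w)}$ is a sum over $\gamma\in\Gamma$ of terms of size $O(\kappa_1(u(\gamma z,w)))$; see \cite[\S3.2]{St}. We apply $\mathcal A^2$ in the variable $z$ and put $w=z$. Since $\mathcal A$ is self-adjoint and dominated by $2\mathsf A$, Lemma \ref{returns1} gives
\[ \Bigl(\frac L{\log L}\Bigr)^2|F(z)|^2\ll\sum_i|\mathcal AF_i(z)|^2\ll\mathcal G(\mathsf A,\kappa_1)\ll k^{1+\eps}L. \]
Thus $|F(z)|^2\ll k^{5/6+\eps}$, and Theorem 1 is proved.

\medskip
We turn to Theorems 2 and 3, and first treat large $y$. Put $N=t/y$. By Lemmas \ref{whit} and \ref{coeff}, the terms with $4\pi|n|y\geq4t$ in the Fourier expansion are negligible. This includes all $n\neq0$ if $N<1$. If $N\geq1$, Cauchy's inequality and Lemma \ref{whit} give
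\begin{align*}
 |F(z)-F_0(y)|^2&\ll 1+t^\eps S(N)\sum_{1\leq n\leq N}\frac{y}{t^{1/2}(t^{1/3}+|4\pi ny-2t|)^{1/2}}\\
 &\ll 1+t^\eps S(N)\Bigl(1+\frac{t^{1/3}}N\Bigr).
\end{align*}
In both cases Lemma \ref{coeff} shows $S(N)t^{1/3}/N\ll t^{5/6+\eps}$. If $F$ is cuspidal and $y\geq t^{2/5}$, it also gives $S(N)\ll t^{9/10+\eps}$. If $F=E_t$ and $y\geq t^{1/3}$, it gives $S(N)\ll t^{5/6+\eps}$. This proves both theorems in these ranges.

For the remaining $y$ let $L=t^{1/10}$ in the cuspidal case and $L=t^{1/6}$ for $E_t$. Let $\mathcal A$ be the corresponding amplifier from Section 2.2, and let $K$ be as in Lemma \ref{kernel}. These operators commute. If $\mathcal K(z,w)$ is the automorphic kernel of $\mathcal AK$, then
\[ \frac L{\log L}|F(z)|\ll\Bigl|\int_{\Gamma\backslash\mathbb H}\mathcal K(z,w)F(w)\,d\mu(w)\Bigr|. \]
A matrix of determinant $n$ changes $\hgt$ by a factor at most $n$, so $\mathcal K(z,\cdot)$ is supported on $\hgt(w)\leq t^2$. On this set $|F|^2$ has integral $O(t^\eps)$. That is clear for cusp forms. For $E_t$ it follows from \eqref{inv} and Lemmas \ref{whit} and \ref{coeff}, which bound the integral by a constant times
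\[ \int_{1/5}^{t^2}\int_0^1|E_t|^2d\mu\ll\log t+t^{-1+\eps}S(2t)\ll t^\eps. \]

Finally, $\int|\mathcal K(z,w)|^2d\mu(w)$ is the value at $(z,z)$ of the kernel of $\mathcal A^2K^2$. By Lemma \ref{kernel} it is $O(\mathcal G(\mathsf A,\kappa_2))$ for cusp forms and $O(\mathcal G(\mathsf B,\kappa_2))$ for $E_t$. Cauchy's inequality and Lemma \ref{returns2} now give
\[ |F(z)|^2\ll t^\eps\bigl(t/L+t^{1/2}L^4+t^{1/2}y\bigr)\ll t^{9/10+\eps} \]
for cusp forms with $y\leq t^{2/5}$, and
\[ |E_t(z)|^2\ll t^\eps\bigl(t/L+t^{1/2}L^2+t^{1/2}y\bigr)\ll t^{5/6+\eps} \]
for $y\leq t^{1/3}$. In view of \eqref{inv}, this completes the proof of Theorems 2 and 3.

\begin{thebibliography}{CTWZ}

\bibitem[AD]{AD} N. Andersen, W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory \textbf{14} (2020), 1537--1575

\bibitem[BM]{BM} E. M. Baruch, Z. Mao, \emph{A generalized Kohnen--Zagier formula for Maass forms}, J. Lond. Math. Soc. \textbf{82} (2010), 1--16

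\bibitem[BR]{BR} J. Bernstein, A. Reznikov, \emph{Analytic continuation of representations and estimates of automorphic forms}, Ann. of Math. \textbf{150} (1999), 329--352

\bibitem[BBR]{BBR} V. Blomer, J. Buttcane, N. Raulf, \emph{A Sato--Tate law for $GL(3)$}, Comment. Math. Helv. \textbf{89} (2014), 895--919

\bibitem[CTWZ]{CTWZ} S. Creech, H. Twiss, Z. Wei, P. Zenz, \emph{Second moment of central values of half-integral weight modular forms and subconvexity}, arXiv:2512.20483

\bibitem[DIT]{DIT} W. Duke, \"O. Imamo\=glu, \'A. T\'oth, \emph{Geometric invariants for real quadratic fields}, Ann. of Math. \textbf{184} (2016), 949--990

\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985

\bibitem[GR]{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007

\bibitem[HT]{HT} G. Harcos, N. Templier, \emph{On the sup-norm of Maass cusp forms of large level. III}, Math. Ann. \textbf{356} (2013), 209--216

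\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275

\bibitem[He]{He} D. A. Hejhal, \emph{The Selberg trace formula for $PSL(2,\mathbb R)$, Vol. I}, Lecture Notes in Math. 548, Springer, 1976

\bibitem[HL]{HL} J. Hoffstein, P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002

\bibitem[IS]{IS} H. Iwaniec, P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995), 301--320

\bibitem[KS]{KS} S. Katok, P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. \textbf{84} (1993), 193--227

\bibitem[KNS]{KNS} I. Khayutin, P. D. Nelson, R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms and the sup-norm problem II}, Forum Math. Pi \textbf{12} (2024)

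\bibitem[KhS]{KhS} I. Khayutin, R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem I}, Compos. Math. \textbf{160} (2024)

\bibitem[KiS]{KiS} H. Kim, P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, J. Amer. Math. Soc. \textbf{16} (2003), 175--181

\bibitem[Ki]{Ki} E. M. K{\i}ral, \emph{Bounds on sup-norms of half-integral weight modular forms}, Acta Arith. \textbf{165} (2014); arXiv:1309.7218

\bibitem[Sa]{Sa} P. Sarnak, \emph{Integrals of products of eigenfunctions}, Int. Math. Res. Not. \textbf{1994}, 251--260

\bibitem[Sh]{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481

\bibitem[St]{St} R. S. Steiner, \emph{Supnorm of modular forms of half-integral weight in the weight aspect}, Acta Arith. \textbf{177} (2017); arXiv:1504.08246

\bibitem[Wa]{Wa} T. C. Watson, \emph{Rankin triple products and quantum chaos}, Ph.D. thesis, Princeton University, 2002

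\bibitem[Y1]{Y1} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. \textbf{19} (2017), 1545--1576

\bibitem[Y2]{Y2} M. P. Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. \textbf{69} (2018), 1151--1161

\end{thebibliography}
\end{document}
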